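\documentclass[intlimits]{amsart}
\usepackage{amssymb,enumerate}
\def\ep{\varepsilon}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\R{\mathbb{R}}
\def\rd{\mathbb{R}^d}
\def\H{\mathcal{H}}
\def\K{\mathcal{K}}
\def\m{\mathfrak{m}}
\def\1{\mathbf{1}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\diam}{\operatorname{diam}}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{thms}{Theorem}[subsection]
\newtheorem{cors}[thms]{Corollary}
\newtheorem{lems}[thms]{Lemma}
\theoremstyle{definition}
\newtheorem*{remarks}{Remarks}

\begin{document}
\title[Lipschitz-Killing curvatures of L\'evy ranges]{Lipschitz-Killing curvatures of L\'evy ranges are determined by the volume}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F$ be the closed range, up to an exponential time, of an arbitrary subordinate Brownian motion in $\rd$, $d\ge2$. For every $r>0$ the parallel set $F(r)$ a.s.\ has curvature measures of all orders, and their mean variations are finite. All mean curvatures are explicit functionals of the single function $r\mapsto\E\vol F(r)$. This comes from an exact identity between the mean volumes of the same process in dimensions $N$ and $N+2$. If the characteristic exponent is regularly varying with index $D\in(0,2)$, then all fractal curvature measures of $F$ exist. Their ratios to the Minkowski content are universal polynomials in $D$. In the plane the fractal Euler number changes sign at $D=1/\ln2$.
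\end{abstract}
\maketitle

\section{Introduction}
Fractal curvatures describe a set $F\subset\rd$ of dimension $D$ by the Lipschitz-Killing curvatures $C_k(F(\ep))$ of its parallel sets, multiplied by $\ep^{D-k}$, as $\ep\to0$. The order $k=d$ gives the Minkowski content and $k=0$ a fractal Euler number. Winter \cite{Wi08} introduced these limits for deterministic self-similar sets. Z\"ahle \cite{Za11} obtained them for random recursive constructions, following the treatment of the Minkowski content by Gatzouras \cite{Ga00}.

This theory raises three questions. The first is existence. For $k\le d-2$ the theorems of \cite{Za11,WZ13,RWZ23,RWZ25} assume that almost all radii are regular, which is automatic only for $d\le3$ \cite{Fu85}, and they assume a bound on the curvature. The second concerns the values of the limits, whose integral representations can rarely be evaluated. The third is how much they tell us beyond the Minkowski content. The order $d-1$ tells nothing new \cite{RW10}, and Z\"ahle conjectured the same for all orders $k>[D]+1$.

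We answer the three questions for another classical family of random fractals, the ranges of subordinate Brownian motions. It contains the ranges of the isotropic stable processes, which are statistically self-similar with any dimension $D\in(0,2)$. It also contains those of relativistic stable, geometric stable and variance gamma processes. These sets come with no open set condition, so the theorems quoted above do not apply.

Stop the process at an exponential time, and let $V_N(r)$ be the mean volume of the $r$-parallel set of its range in $\R^N$. With no assumption on the subordinator we prove
$$V_N'(r)\,V_{N+2}'(r)=2\pi N\,V_N(r)^2 ,$$
and we express every mean curvature in $\rd$ by $V_d,V_{d+2},V_{d+4},\dots$. Thus the volume function $V_d$ determines the mean curvatures of all orders (Theorem \ref{main}). For regularly varying exponents we then obtain the fractal curvature measures and their values (Theorem \ref{fractal}). For example, the planar stable process with exponent $|\xi|^D$, stopped at time $\tau$, satisfies
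$$\ep^D\chi(F(\ep))\longrightarrow \frac{2^D(1-D\ln2)}{\Gamma(1-D/2)^2}\,\tau$$
in $L^1$, and almost surely in logarithmic average.

For jump processes the earlier results known to us concern the volume of the parallel sets; see \cite{Ge65,CSS} and the references there. The closest work on curvature treats Brownian motion. It includes \cite{RSS09} on the surface area, \cite{Last06} on support measures, and \cite{RSM09} on approximations and the finiteness of the planar mean Euler number. Holes of the planar Wiener sausage are studied in \cite{Ho14} and recently in \cite{Gu26,SL26}.

Several ideas in the proof have older sources. The dissection of a union of balls is that of \cite{Ed95}, and the argument with generic motions follows \cite[6.11]{Fe59}. Ordering the points of contact in time goes back to work on convex hulls of random walks \cite{Ba61}. The volume identity is a relative of Krein's transformation rules for strings \cite{DM76}, and passing to dimension $d+2$ is also the key step in \cite{BC02}. The law of large numbers uses the usual splitting of a sausage into short pieces \cite{LG92}.

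Section 2 collects the curvature theory we need. Section 3 describes the model and states the results, and Section 4 contains their proofs. An estimate for kernels on the sphere is proved in the Appendix.

\section{Background - curvature measures of parallel sets}
We write $B_r$ for the closed ball of radius $r$ about $0$, $\sigma$ for surface measure on the unit sphere, and $\omega_N:=\sigma(S^{N-1})$. For compact $K\subset\rd$ let $d_K$ be the distance function and $K(r):=\{d_K\le r\}$. A radius $r>0$ is \emph{regular} for $K$ if no $x$ with $d_K(x)=r$ lies in the convex hull of its nearest points in $K$. Then $\widetilde{K(r)}:=\{d_K\ge r\}$ has positive reach \cite{Fu85}, and Federer's curvature measures define
$$C_k(K(r),\cdot):=(-1)^{d-1-k}C_k\big(\widetilde{K(r)},\cdot\big),\qquad k=0,\dots,d-1 .$$
For other radii we set these measures to zero. $C_d(K(r),\cdot)$ is Lebesgue measure on $K(r)$. The measures $C_k$ are motion invariant, homogeneous of degree $k$ and locally determined. Their total masses are denoted by $C_k(K(r))$ and their variations by $C_k^{var}$. At regular radii $2C_{d-1}(K(r))$ is the surface area and $C_0(K(r))$ is the Euler characteristic $\chi(K(r))$. See \cite{RZ19} for these facts.

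Let $d_K(x)=r$, and let $v$ be a convex combination of vectors $p-x$ with $p\in K$ nearest to $x$. Averaging the inequalities $|x'-p|^2\ge|x-p|^2$ gives
\begin{equation}\label{normal}
2\,v\cdot(x'-x)\le|x'-x|^2\qquad\text{for all }x'\in\widetilde{K(r)} .
\end{equation}
The next lemma is known (cf.\ \cite{RSM09,RWZ23}). It also ensures the measurability needed below.

\begin{lem}\label{cont}
Let $r$ be regular for $K$, let $K_m\to K$ in the Hausdorff metric and $r_m\to r$. Then $r_m$ is regular for $K_m$ if $m$ is large, and $C_k(K_m(r_m),\cdot)\to C_k(K(r),\cdot)$ weakly.
\end{lem}
\begin{proof}
Nearest points depend upper semicontinuously on $(x,K)$. By compactness there is $\eta>0$ such that, for large $m$, all vectors $v$ in \eqref{normal} belonging to $(K_m,r_m)$ satisfy $|v|\ge\eta$. These vectors span the normal cones of $\widetilde{K_m(r_m)}$, so this set has reach at least $\eta$ by \eqref{normal} and \cite[4.18]{Fe59}. The sets converge to $\widetilde{K(r)}$, because $d_K$ has no local maximum at level $r$. Now apply Federer's convergence theorem \cite[5.9]{Fe59}.
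\end{proof}

For unit vectors $u_0,\dots,u_j$ and $a$ in the simplex $\Delta_j:=\{a\in[0,1]^{j+1}:\sum a_i=1\}$ we always write
$$J:=|u_0\wedge\dots\wedge u_j|,\qquad v:=\textstyle\sum_i a_iu_i,\qquad da:=da_1\cdots da_j .$$
Call a finite set $P$ \emph{generic} if any $j+1\le d+1$ of its points are affinely independent and have circumradius different from $1$. For $I=\{p_0,\dots,p_j\}\subset P$ let $E_I$ be the set of points at distance $1$ from all points of $I$ and at larger distance from the rest of $P$. For $x\in E_I$ put $u_i:=p_i-x$. These vectors are linearly independent, so $j\le d-1$ and the radius $1$ is regular. Let $\Lambda_j$ be the sum, over all $I$ with $j+1$ points, of the measures $J\,\H^{d-1-j}(dx)\,da$ on $E_I\times\Delta_j$.

\begin{lem}\label{balls}
For generic $P$, Borel sets $A$ and $k\le d-1$,
$$C_k(P(1),A)=\frac1{\omega_{d-k}}\sum_{j=0}^{d-1-k}(-1)^j\binom{d-1-j}{k}\int\1_A(x)\,|v|^{k-d}\,d\Lambda_j .$$
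Moreover, $\Lambda_j(x\in A)\le C\vol\big((A+B_1)\cap P(1)\big)$, where $C$ depends only on $d$.
\end{lem}
\begin{proof}
Let $z=x+sv$ with $x\in E_I$ and $0<s<1$. By \eqref{normal}, $|x'-z|^2\ge(1-s)|x'-x|^2+|x-z|^2$ for $x'\in\widetilde{P(1)}$. So $x$ is the unique point of this set nearest to $z$, at distance $s|v|$. Hence $(I,x,a,s)\mapsto z$ is injective. The tangent space of $E_I$ is orthogonal to the $u_i$, and $z=(1-s)x+s\sum a_ip_i$. Therefore
$$dz=s^j(1-s)^{d-1-j}\,ds\,d\Lambda_j .$$
Integrating over $0<s<1$ proves the last assertion. The $u_i$ span the normal cone at $x$. So for small $t$, integration over $s\le t/|v|$ gives the local Steiner polynomial of $\widetilde{P(1)}$. Its coefficient of $t^{d-k}$ is $\omega_{d-k}C_k(\widetilde{P(1)},A)/(d-k)$, and the formula follows.
\end{proof}

\section{L\'evy ranges - the model and statement of the main results}
\subsection{Subordinate Brownian motions}
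Let $S$ be a subordinator with $\E e^{-sS_t}=e^{-t\phi(s)}$, let $W$ be a standard Brownian motion in $\R^N$, and let $\tau$ be exponential with mean $1$, all independent. The process $X:=W\circ S$ satisfies
$$\E e^{i\xi\cdot X_t}=e^{-t\Psi(|\xi|)},\qquad\Psi(s):=\phi(s^2/2).$$
We consider the closed range, the mean volume of its parallel sets and the occupation measure,
$$F:=\overline{X[0,\tau]},\qquad V_N(r):=\E\vol F(r),\qquad \m(f):=\int_0^\tau f(X_t)\,dt .$$
The subordinator is the same for all $N\ge2$. Unless $N$ is mentioned, the dimension is $N=d\ge2$. Replacing $\phi$ by $\phi/\lambda$ amounts to a lifetime of rate $\lambda$. So formulas for expectations at time $\tau$ give the Laplace transforms of those at fixed times.

Let $U=\E\m$ be the law of $X_\tau$. The strong Markov property at the first visit of a ball gives the standard estimates
\begin{equation}\label{markov}
\begin{gathered}
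\P(z\in F(r))\,U(B_r)\le U(z+B_{2r})\ \text{ for a.e. }z,\qquad \vol B_r\le V_N(r)\,U(B_{2r}),\\
\E(\vol F(r))^2\le2V_N(r)V_N(2r).
\end{gathered}
\end{equation}
In particular $V_N$ is finite.

\subsection{Kernels on the sphere}
Let $Z_n$ be the Gegenbauer polynomial of degree $n$ for $S^{d-1}$, normalized by $Z_n(1)=1$. We consider kernels $H(u,u')\ge0$ on $S^{d-1}$ that are non-increasing functions of $|u-u'|$, and identify kernels that agree almost everywhere. Put
$$L_n(H):=\int\big(1-Z_n(u\cdot u')\big)H(u,u')\,\sigma(du'),\qquad n\ge0 .$$
Let $\K$ be the set of these kernels with $L_n(H)\le2n$ for all $n$. For $H\in\K$ and $k\le d-1$ define
\begin{equation}\label{defA}
A_k(H):=\frac1{\omega_{d-k}}\sum_{j=0}^{d-1-k}(-1)^j\binom{d-1-j}{k}
\iint\frac{J^2}{|v|^{d-k}}\prod_{i=1}^jH(u_{i-1},u_i)\,da\,d\sigma^{j+1},
\end{equation}
with integration over $\Delta_j\times(S^{d-1})^{j+1}$. Theorem \ref{app} in the Appendix shows that these integrals are finite, and that $H$ is determined by the numbers $L_{n+2}(H)-L_n(H)$.

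For $0\le D\le2$ put
\begin{equation}\label{defc}
H^D(u,u'):=\frac{D}{\omega_d|u-u'|^d},\qquad c_{d,k}(D):=\frac{d-D}{\omega_d}A_k(H^D),\qquad c_{d,d}(D):=1 .
\end{equation}
The Poisson kernel $(1-s^2)\omega_d^{-1}|su-u'|^{-d}$ integrates $1-Z_n$ to $1-s^n$. Dividing by $1-s$ and letting $s\uparrow1$ gives $L_n(H^D)=Dn/2$. Note that $c_{d,k}$ is a polynomial in $D$ of degree $d-k$.

\subsection{Mean curvatures and fractal curvatures}
\begin{thms}\label{main}
For every subordinator, every $r>0$ and $k=0,\dots,d-1$ the following hold.
\begin{enumerate}[{\rm (I)}]
\item The radius $r$ is a.s.\ regular for $F$, and
$$\E C_k^{var}(F(r))\le C\,r^{k-d}\,V_d(r),$$
where $C$ depends only on $d$.
\item For $N\ge2$ the function $V_N$ is continuously differentiable, $r^{1-N}V_N'(r)$ is positive and non-increasing, and
$$V_{N+2}(r)=2\pi N\int_0^r\frac{V_N(s)^2}{V_N'(s)}\,ds .$$
\item There is a unique $H_r\in\K$ such that for all $n\ge0$
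$$L_{n+2}(H_r)-L_n(H_r)=N-\frac{rV_N'(r)}{V_N(r)},\qquad\text{where }N=d+2n .$$
With this kernel,
$$\E C_k(F(r))=\omega_d^{-1}\,r^{k-d+1}\,V_d'(r)\,A_k(H_r).$$
\end{enumerate}
\end{thms}

By (II) and (III), $V_d$ determines the mean curvatures of all orders. The behaviour at small radii is universal.

\begin{cors}\label{mean}
Let $0\le D\le2$ and $D<d$. Then $V_d$ is regularly varying at $0$ with index $d-D$ if and only if
$$\lim_{r\to0}\frac{r^{d-k}\,\E C_k(F(r))}{V_d(r)}=c_{d,k}(D)\qquad\text{for all }k .$$
\end{cors}

The capacity of the unit ball for the symbol $|\xi|^D$ is (see \cite{La72})
$$\kappa_{d,D}:=\frac{2^D\pi^{d/2}\,\Gamma(d/2)}{\Gamma\big(\frac{d-D}2\big)\,\Gamma\big(\frac{d-D}2+1\big)} .$$

\begin{thms}\label{fractal}
Let $\Psi$ be regularly varying at infinity with index $D\in(0,2)$, and let $k\in\{0,\dots,d\}$. Then for every bounded Lipschitz function $f$
$$\frac1{\ep^k\Psi(1/\ep)}\int f(x)\,C_k(F(\ep),dx)\longrightarrow\kappa_{d,D}\,c_{d,k}(D)\,\m(f)\qquad\text{in }L^1$$
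as $\ep\to0$. With probability $1$, in the sense of weak convergence,
$$\lim_{\delta\to0}\frac1{|\ln\delta|}\int_\delta^1\frac{C_k(F(\ep),\cdot)}{\ep^k\Psi(1/\ep)}\,\frac{d\ep}\ep=\kappa_{d,D}\,c_{d,k}(D)\,\m .$$
\end{thms}

\begin{cors}\label{values}
We have $c_{d,d-1}(D)=(d-D)/2$ and, with Catalan's constant $\mathcal G$,
\begin{gather*}
c_{2,0}(D)=\frac{2-D}{2\pi}\,(1-D\ln2),\qquad
c_{3,1}(D)=\frac{3-D}{2\pi}\,\big(2-D(2\mathcal G-1)\big),\\
c_{3,0}(D)=\frac{3-D}{4\pi}\Big(1-D+\frac{\pi^2-8}{8}\,D^2\Big).
\end{gather*}
\end{cors}

\begin{remarks}
For $\Psi(s)=s^D$ the scaling factor is $\ep^{D-k}$, and the second limit in Theorem \ref{fractal} is the measure version of the fractal curvature of \cite{Za11}. By Fubini's theorem the almost sure statement also holds for the range up to a fixed time $t$, for almost every $t$. In the stable case scaling extends it to every $t$.

For these sets the redundancy conjectured in \cite{Za11} holds in a strong form: in every order, the fractal curvature is the Minkowski content times a constant that depends only on $d$, $k$ and $D$. We do not decide the conjecture for recursive constructions. Nor do we prove almost sure convergence without averaging.

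The fractal Euler number vanishes at $D=1/\ln2\approx1.443$ in the plane and at $D\approx1.593$ in space. It is positive below these values and negative between them and $2$.
\end{remarks}

\section{Proofs of the main results}
\subsection{Regularity}
We have $F=W(R)$, where $R:=\overline{S[0,\tau]}$ is compact and independent of $W$. So the first assertion of Theorem \ref{main} follows from the next lemma.

\begin{lems}\label{reg}
For every compact $R\subset[0,\infty)$ and every $r>0$, the radius $r$ is a.s.\ regular for $W(R)$.
\end{lems}
\begin{proof}
For compact $K$ let $\mathcal N(K)$ be the set of $(p,n)\in K\times S^{d-1}$ such that $p$ is nearest to $p+sn$ for some $s>0$. This set is covered by countably many Lipschitz images of subsets of $\R^{d-1}$ \cite[Section 2]{HLW04}.

Fix compact sets $K_0,\dots,K_j$, where $1\le j\le d$. Call a tuple of proper motions $g_0,\dots,g_j$ with rotation parts $O_i$ \emph{critical} if there are $x$ and $(p_i,n_i)\in\mathcal N(K_i)$ such that $g_i(p_i+rn_i)=x$ for all $i$, and the unit vectors $O_in_i$ span a space of dimension $j$. Such a tuple is determined, in a locally Lipschitz way, by $x$, the pairs $(p_i,n_i)$, the vectors $O_in_i$ and $j+1$ elements of $SO(d-1)$. The number of parameters is
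$$d+(j+1)(d-1)+(jd-1)+(j+1)\dim SO(d-1)=(j+1)\big(d+\dim SO(d)\big)-1 .$$
Hence the critical tuples form a Haar null set.

Suppose that $r$ is not regular for $W(R)$. By Carath\'eodory's theorem, some $x$ at distance $r$ lies in the relative interior of a simplex whose vertices $W(s_0),\dots,W(s_j)$ are nearest to $x$. Enclose the times $s_i\in R$ in disjoint intervals $[a_i,b_i]$ with rational endpoints, and put $K_i:=W(R\cap[a_i,b_i])-W(a_i)$. The translations by $W(a_i)$ then form a critical tuple.

There are countably many choices of intervals, so fix one. Add an independent Gaussian vector to $W$, which does not affect regularity. Then rotate the increments on the intervals $[a_i,b_i]$ by independent uniform rotations, which does not change the law. Given the unrotated increments on these intervals, the motions that place the $K_i$ have a joint density, since the increments over the gaps have one. They are therefore a.s.\ not critical.
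\end{proof}

\subsection{Random walks and the volume identity}
In this subsection the dimension $N\ge2$ is arbitrary. Fix $\mu\ge1$. Let $T_1<T_2<\dots$ be a Poisson process of rate $\mu$ and $W'$ a Brownian motion, both independent of everything else. Put
$$Y_i:=X(T_i)+W'(i\mu^{-2}),\qquad P_\mu:=\{Y_i:T_i<\tau\},\qquad V_N^\mu(r):=\E\vol P_\mu(r).$$
As $\mu\to\infty$, $P_\mu\to F$ in probability in the Hausdorff metric. Also $P_\mu\subset F(\rho_\mu)$ for a variable $\rho_\mu$ whose moments are bounded in $\mu$. A covering argument gives $\vol F(r+\rho)\le C(1+\rho/r)^N\vol F(r)$. By \eqref{markov} and H\"older's inequality the variables $\vol P_\mu(r)$ are uniformly integrable. Since $\{d_F=r\}$ is a null set, $V_N^\mu(r)\to V_N(r)$.

The $Y_i$ form a random walk. At each stage it stops with probability $1/(1+\mu)$, and otherwise makes a step according to the subprobability density $q$ with
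$$\hat q(\xi)=\frac{\mu\, e^{-|\xi|^2/(2\mu^2)}}{1+\mu+\Psi(|\xi|)} .$$
This $q$ is a mixture of centred Gaussian densities with variances at least $\mu^{-2}$, and the mixing measure does not depend on $N$. Write $B=B_r$, and define the symmetric integral kernels
$$G:=\sum_{n\ge1}q^n,\qquad G_r:=\sum_{n\ge0}(q\1_{B^c})^nq ,$$
where products are compositions of operators. $G$ is a smooth Gaussian mixture of total mass $\mu$.

Let $w(y)$ be the probability that the walk started at $y$ makes no later visit to $B$. It is radial and positive, and we denote its value on $\partial B$ by $w_N(r)$. Splitting paths at their last visit to $B$ gives
\begin{equation}\label{res}
(1+G\1_B)G_r=G,\qquad(1+G\1_B)w=1 .
\end{equation}
As $\hat G\ge0$, the operator $1+G\1_B$ is invertible, and its inverse is $1-G_r\1_B$. It follows that
\begin{equation}\label{mass}
w=1-G_r\1_B,\qquad\int G_r(y,z)\,dz=\mu w(y),\qquad V_N^\mu(r)=\int(1-w)=\mu\int_Bw .
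\end{equation}
Rescaling \eqref{res} to the unit ball shows that $w$ is smooth in $(r,y)$.

Let $\delta_r$ be surface measure on $\partial B$, and $u_1:=y_1/|y|$. Let $\gamma_N(r)$ be the value of the radial function $G_r\delta_r$ on $\partial B$, and put $\ell_N:=\gamma_N-\gamma_{N+2}$.

\begin{lems}\label{walk}
With $V=V_N^\mu$, and with the polynomials $Z_n$ taken for $S^{N-1}$,
\begin{enumerate}[{\rm (a)}]
\item $G_r(Z_n(u_1)\delta_r)(re_1)=\gamma_{N+2n}(r)$,
\item $V'=\mu\omega_Nr^{N-1}w_N^2$ and $-w_N'/w_N=\ell_N\ge0$,
\item $NV=\mu\omega_Nr^Nw_Nw_{N+2}$,
\item $r(\ell_N+\ell_{N+2})=N-rV'/V\in[0,2]$.
\end{enumerate}
\end{lems}
\begin{proof}
Let $h$ be a homogeneous harmonic polynomial of degree $n$ and let $f$ be radial. By the Hecke-Bochner identity \cite[Chapter IV, \S3]{SW71}, Gaussian convolution in $\R^N$ maps $hf$ to $h\tilde f$, where $\tilde f$ is the Gaussian convolution of the same radial profile $f$ in $\R^{N+2n}$. The same rule then holds for $G$. By uniqueness in \eqref{res} it holds for $G_r$ and $(1+G\1_B)^{-1}$. The choice $h=|y|^nZ_n(u_1)$, $f=\delta_r$ gives (a). The choice $h=y_1$, $f=1$ gives
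\begin{equation}\label{lift}
y_1-G_r(\1_By_1)=r\,u_1\,w_{N+2}(r)\qquad\text{on }\partial B .
\end{equation}

Differentiate $w+G(\1_Bw)=1$ with respect to $r$ and to $y_1$. Since $G$ commutes with translations and $\partial_1\1_B=-u_1\delta_r$, we obtain
\begin{equation}\label{deriv}
\partial_rw=-w_N(r)\,G_r\delta_r,\qquad\partial_1w=w_N(r)\,G_r(u_1\delta_r).
\end{equation}
By \eqref{mass} and the symmetry of $G_r$,
$$V'=\mu w_N\int(1-G_r\1_B)\,d\delta_r=\mu\omega_Nr^{N-1}w_N^2 .$$
The sum of the two equations \eqref{deriv} at $y=re_1$ is
$$w_N'=-w_N\,G_r\big((1-u_1)\delta_r\big)(re_1).$$
Together with (a) for $n=1$ this proves (b).

Next we integrate by parts and use \eqref{deriv} and \eqref{lift}:
$$\int_Bw=w_N\int y_1u_1\,d\delta_r-\int_By_1\,\partial_1w
=w_N\int u_1\big(y_1-G_r(\1_By_1)\big)\,d\delta_r=\frac{\omega_Nr^N}Nw_Nw_{N+2} .$$
This is (c), and its logarithmic derivative is the identity in (d).

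It remains to show $rV'/V\ge N-2$. On $L^2(B)$ we have $w=(1+\1_BG\1_B)^{-1}1$, and $1+\hat G=1/(1-\hat q)$. Hence, with $e_\mu:=\mu(1-\hat q)$,
\begin{equation}\label{var}
V(r)=\sup_{g\in L^2(B_r)}\Big\{2\int g-(2\pi)^{-N}\int\frac{|\hat g|^2}{e_\mu}\Big\}.
\end{equation}
Denote this supremum for $r=1$ and a general symbol $e$ by $\mathcal C[e]$. It is increasing and homogeneous of degree $1$ in $e$, and scaling gives $r^{2-N}V(r)=\mathcal C[r^2e_\mu(\cdot/r)]$. Since $e_\mu$ is a positive concave function of $|\xi|^2$, the symbol $r^2e_\mu(\cdot/r)$ increases with $r$. So $r^{2-N}V(r)$ is non-decreasing.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
\emph{Part} (II). By Lemma \ref{walk}, the functions $r^{1-N}(V_N^\mu)'$ are bounded by $Nr^{-N}V_N^\mu$, and their logarithmic derivatives $-2\ell_N$ lie in $[-4/r,0]$. They are therefore locally equicontinuous on $(0,\infty)$. Since $V_N^\mu\to V_N$, the limit is continuously differentiable and $(V_N^\mu)'\to V_N'$. Combining (b) and (c) with $\omega_{N+2}=2\pi\omega_N/N$ and letting $\mu\to\infty$ gives
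$$V_N'V_{N+2}'=2\pi NV_N^2 .$$
In particular $V_N'>0$. By (d), $V_{N+2}(r)\le r^NV_{N+2}(1)$ for $r\le1$, so $V_{N+2}(0+)=0$. This proves (II).

\emph{The kernel.} Now let $N=d$. Dividing the process by $r$ gives another subordinate Brownian motion, so we may take $r=1$. Let $H^\mu$ be the restriction of $G_1$ to the unit sphere.

Let $*$ be the reflection in a hyperplane through $0$. On either of its half-spaces the kernel $q^-(y,z):=q(y-z)-q(y-z^*)$ is non-negative. There we have
$$G_1(y,z)-G_1(y,z^*)=\sum_{n\ge0}\big((q^-\1_{B^c})^nq^-\big)(y,z)\ge0 .$$
Hence $H^\mu(u,u')$ is a non-increasing function of $|u-u'|$. By Lemma \ref{walk},
$$L_n(H^\mu)=\gamma_d-\gamma_{d+2n}=\sum_{i<n}\ell_{d+2i}\le2n ,$$
so $H^\mu\in\K$. By (d), the differences $L_{n+2}(H^\mu)-L_n(H^\mu)$ converge to the numbers in (III). Theorem \ref{app} now shows that $H_1$ exists and is unique, and that $A_k(H^\mu)\to A_k(H_1)$.

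\emph{The mean curvatures of the walk.} The points $Y_i$ have a joint density, so $P_\mu$ is a.s.\ generic. On the set of $(x,p_0,\dots,p_j)$ with $|p_i-x|=1$ for all $i$ we have
$$\H^{d-1-j}(dx)\,dp_0\cdots dp_j=J\,dx\,\sigma(du_0)\cdots\sigma(du_j).$$
Indeed, the map $x\mapsto(|p_i-x|)_i$ has Jacobian $J$. The coarea formula and polar coordinates give the corresponding identity for almost all radii, and continuity on $\{J>0\}$ gives it for radii $1$. Both sides vanish on $\{J=0\}$.

Order the points of $I$ in time, apply this identity, and move $x$ to the origin. The walk then starts at a Lebesgue distributed point, visits $u_0,\dots,u_j$ in this order, and has all its other points outside $B_1$. Summing over the numbers of steps, the initial piece contributes $\int G_1(y,u_0)\,dy=\mu w_d(1)$. The middle pieces contribute $G_1(u_{i-1},u_i)$, and the last piece contributes $w_d(1)$. By Lemma \ref{walk}(b), for measurable $\Phi\ge0$,
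\begin{equation}\label{chain}
\E\int\Phi(|v|)\,d\Lambda_j=\frac{(V_d^\mu)'(1)}{\omega_d}\iint J^2\,\Phi(|v|)\prod_{i=1}^jH^\mu(u_{i-1},u_i)\,da\,d\sigma^{j+1}.
\end{equation}
So Lemma \ref{balls} gives $\E C_k(P_\mu(1))=\omega_d^{-1}(V_d^\mu)'(1)A_k(H^\mu)$.

\emph{Passage to the limit.} Let $0<\eta\le1$, and split the integrals in Lemma \ref{balls} into the parts $|v|>\eta$ and $|v|\le\eta$. That lemma bounds the first part. For the second we use \eqref{chain}, Theorem \ref{app}(a) and $(V_d^\mu)'(1)\le dV_d^\mu(1)$. We obtain a random measure $\Lambda^\eta$ such that
\begin{equation}\label{split}
\begin{gathered}
C_k^{var}(P_\mu(1),A)\le C\eta^{-d}\vol\big((A+B_1)\cap P_\mu(1)\big)+\Lambda^\eta(A),\\
\E\Lambda^\eta(\rd)\le C\eta^{1/2}V_d^\mu(1),
\end{gathered}
\end{equation}
with $C$ depending only on $d$. The volumes are uniformly integrable and $\eta$ is arbitrary. Hence the variables $C_k(P_\mu(1))$ are uniformly integrable. By Lemmas \ref{cont} and \ref{reg} they converge in probability to $C_k(F(1))$. This proves (III).

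Variation is lower semicontinuous under weak convergence. So \eqref{split} and Fatou's lemma, along an a.s.\ convergent subsequence, complete the proof of (I). \hfill$\Box$

\medskip
We record a local form of the last step. Fix a continuous probability density $\beta$ with support in the open unit ball. Let $\mathsf C$ stand for $C_k$ or $C_k^{var}$, and put
$$\zeta_z(K):=\ep^{-k}\int\beta\big((x-z)/\ep\big)\,\mathsf C(K(\ep),dx).$$
For $\ep=1$, \eqref{split} gives $|\zeta_z(P_\mu)|\le C\eta^{-d}+\int\beta(x-z)\Lambda^\eta(dx)$. Choose $\eta$ with $C\eta^{-d}=M$. Fatou's lemma and scaling then give, for all $\ep>0$ and all sufficiently large $M$,
\begin{equation}\label{tail}
\E\int\big(|\zeta_z(F)|-M\big)_+\,dz\le CM^{-1/(2d)}\,V_d(\ep).
\end{equation}
This also holds for $k=d$, where $\zeta_z\le1$.

\subsection{Proofs of Corollary \ref{mean} and Theorem \ref{fractal}}
We use the elementary theory of regular variation from \cite{BGT87}.

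\begin{proof}[Proof of Corollary \ref{mean}]
Let $V_d$ be regularly varying with index $d-D$. Since $r^{1-d}V_d'$ is monotone, the monotone density argument gives $rV_N'/V_N\to N-D$ for $N=d$. If this holds for some $N$, then $V_{N+2}'=2\pi NV_N^2/V_N'$ is regularly varying with index $N+1-D$. By Karamata's theorem it then holds for $N+2$. Thus $L_{n+2}(H_r)-L_n(H_r)\to D$ for every $n$. These limits belong to $H^D$, so $A_k(H_r)\to A_k(H^D)$ by Theorem \ref{app}. Now apply Theorem \ref{main}(III).

Conversely, $2\,\E C_{d-1}(F(r))=V_d'(r)$. So the case $k=d-1$ says that $rV_d'/V_d\to d-D$, which implies regular variation.
\end{proof}

\begin{lems}\label{cap}
For every subordinator, $V_d(r)\le Cr^d(1+\Psi(1/r))$. Under the hypothesis of Theorem \ref{fractal}, $V_d(r)\sim\kappa_{d,D}\,r^d\Psi(1/r)$ as $r\to0$.
\end{lems}
\begin{proof}
We have $1/2\le e_\mu\le1+\Psi(|\xi|)+|\xi|^2/(2\mu)$ and $e_\mu\to1+\Psi(|\xi|)$. Let $g\in L^2(B_1)$, let $f$ be a Schwartz function equal to $1$ on $B_1$, and put $\Psi_r(\xi):=1+\Psi(|\xi|/r)$. Scaling \eqref{var} to the unit ball and letting $\mu\to\infty$ gives
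$$2\int g-(2\pi)^{-d}\int\frac{|\hat g|^2}{\Psi_r}\ \le\ r^{-d}V_d(r)\ \le\ (2\pi)^{-d}\int|\hat f|^2\,\Psi_r .$$
For the upper bound we have used $\int g=\int gf$, Plancherel's theorem and $2ab-a^2/e\le b^2e$.

Concavity of $\phi$ gives $\Psi(s/r)\le(1+s^2)\Psi(1/r)$, and the first assertion follows. In the regularly varying case $\Psi_r/\Psi(1/r)\to|\xi|^D$. By Potter's bounds, $\Psi(1/r)/\Psi_r\le C(1+|\xi|^{-D'})$ for small $r$ and some $D'<2$. Replace $g$ by $\Psi(1/r)g$ and apply dominated convergence. All limit points of $r^{-d}V_d(r)/\Psi(1/r)$ then lie between
$$\sup_g\Big\{2\int g-(2\pi)^{-d}\int|\hat g|^2|\xi|^{-D}\Big\}\qquad\text{and}\qquad\inf_f\,(2\pi)^{-d}\int|\hat f|^2|\xi|^D .$$
By the Gauss and Dirichlet principles for Riesz potentials \cite{La72}, both numbers equal $\kappa_{d,D}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{fractal}]
Let $\ep$ be small. Write $V:=V_d(\ep)$ and $\Theta(f):=\ep^{d-k}\int f(x)\,\mathsf C(F(\ep),dx)$. We show, for both choices of $\mathsf C$ and with constants depending on $f$ and $\Psi$, that
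\begin{equation}\label{rate}
\E\big|\Theta(f)-\m(f)\,\E\Theta(1)\big|\le CV|\ln\ep|^{-1/(20d)} .
\end{equation}

Put $M:=|\ln\ep|^{1/10}$ and $n:=M^4$. Let $0=t_0<t_1<\dots$ be an independent Poisson process of rate $n$. Let $\nu\ge1$ be an independent geometric variable with mean $n$. We may take $\tau=t_\nu$. Then $F$ is the union of the sets $F^i:=\overline{X[t_{i-1},t_i]}$, $i\le\nu$. The sets $F^i-X(t_{i-1})$ are independent copies of the range for the exponent $\Psi/n$. Since $n\le\Psi(1/\ep)$, Lemma \ref{cap} and \eqref{markov} give
\begin{equation}\label{piece}
\|\vol F^i(2\ep)\|_{L^2}\le CV/n .
\end{equation}

\emph{Truncation.} Let $[\zeta]$ denote $\zeta$ truncated to $[-M,M]$. By Theorem \ref{main}(I) and \eqref{tail}, the $L^1$ distance between $\Theta(f)$ and $\int f(z)[\zeta_z(F)]\,dz$ is at most $CV(\ep+M^{-1/(2d)})$.

\emph{Overlaps.} By locality, $\zeta_z(K)$ depends only on $K\cap(z+B_{2\ep})$, and it vanishes if this set is empty. Hence
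$$\Big|[\zeta_z(F)]-\sum_{i\le\nu}[\zeta_z(F^i)]\Big|\le3M\sum_{i<i'\le\nu}\1\{z\in F^i(2\ep)\cap F^{i'}(2\ep)\} .$$
Put $p(z):=\P(z\in F(2\ep))$. Reverse time in the earlier piece, condition on the increment between the two pieces, and use the Cauchy-Schwarz inequality. This shows that each intersection has mean volume at most $\int p^2$.

By \eqref{markov}, $p\le CV\,(U*b)$, where $b$ is the uniform probability density on $B_{4\ep}$. Let $0<t\le1$. The part of $U$ coming from times before $t$ has mass at most $t$. The rest has a density bounded by $\int e^{-t\Psi(|\xi|)}d\xi\le Ct^{-2d/D}$. Taking $t=1/|\ln\ep|$ we get
$$\int p^2\le CV\big(t+t^{-2d/D}V_d(2\ep)\big)\le CV/|\ln\ep| .$$
So replacing $[\zeta_z(F)]$ by $\sum_{i\le\nu}[\zeta_z(F^i)]$ costs at most $CMn^2V/|\ln\ep|=CV/M$ in $L^1$.

\emph{Averaging.} The variables $\Xi_i:=\int[\zeta_z(F^i)]\,dz$ are independent and identically distributed. By \eqref{piece}, $\|\Xi_i\|_{L^2}\le CMV/n$. Put $f_i:=f(X(t_{i-1}))$.

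A L\'evy process run for an exponential time of rate $n$ satisfies $\E\min(1,\diam F^i)^2\le C/n$. With \eqref{piece}, this shows that replacing $f(z)$ by $f_i$ in the $i$th term costs $CMV(n^{-1/2}+\ep)$ in total. The terms $f_i(\Xi_i-\E\Xi_1)$ are martingale differences, independent of $\nu$. So their sum over $i\le\nu$ has $L^2$ norm at most $CMVn^{-1/2}$. The same two arguments, applied to the durations $t_i-t_{i-1}$, give
$$\E\Big|\frac1n\sum_{i\le\nu}f_i-\m(f)\Big|\le Cn^{-1/2} .$$
Since $Mn^{-1/2}=1/M$, we have shown that
$$\E\big|\Theta(f)-\m(f)\,n\E\Xi_1\big|\le CVM^{-1/(2d)} .$$
The case $f=1$ allows us to replace $n\E\Xi_1$ by $\E\Theta(1)$. This proves \eqref{rate}.

For $\mathsf C=C_k$, Lemma \ref{cap} and Corollary \ref{mean} give $\E\Theta(1)/V\to c_{d,k}(D)$. The convergence in $L^1$ follows.

Now put $\ep=e^{-s}$, and let $R_s$ be the absolute value in \eqref{rate} divided by $V$. Then $\E\int^\infty R_s\,ds/s<\infty$. By Kronecker's lemma the Ces\`aro means of $R_s$ tend to $0$ a.s. This gives the almost sure limit for a countable dense family of Lipschitz functions $f$. The same argument for $\mathsf C=C_k^{var}$ and $f=1$, with Theorem \ref{main}(I), shows that the averaged measures a.s.\ have bounded variations. They are supported in the compact set $F(1)$, so they converge weakly.
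\end{proof}

\subsection{Proof of Corollary \ref{values}}
The term $j=0$ of \eqref{defA} is $\binom{d-1}k\omega_d/\omega_{d-k}$. This gives $c_{d,d-1}$. If $u_0$ and $u_1$ form the angle $\theta$, then
$$J^2\int|v|^{-2}da=\theta\sin\theta,\qquad J^2\int|v|^{-3}da=|u_0-u_1|^2 .$$
For $d=2$ and $d=3$, respectively, we obtain
\begin{align*}
A_0(H^D)&=1-\frac D{2\pi}\int_0^\pi\theta\cot(\theta/2)\,d\theta=1-D\ln2,\\
A_1(H^D)&=4-\frac D2\int_0^\pi\frac{\theta\cos^2(\theta/2)}{\sin(\theta/2)}\,d\theta=4-2D(2\mathcal G-1).
\end{align*}

For $d=3$ and $k=0$ the terms $j=0,1$ add up to $1-2L_1(H^D)=1-D$. In the term $j=2$ let $u_0$ and $u_2$ form the angles $2x$ and $2y$ with $u_1$, and let $\gamma\in(0,\pi)$ be the angle of the spherical triangle at $u_1$. Then $J=\sin2x\,\sin2y\,\sin\gamma$. Moreover, $J\int|v|^{-3}da$ is the area of the triangle, which equals $2\arg(1+te^{i\gamma})$ with $t=\tan x\tan y$. The Fourier series of this function gives
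$$\int_0^\pi\arg(1+te^{i\gamma})\sin\gamma\,d\gamma=\frac\pi2\Big(t-\frac{(t-1)_+^2}t\Big).$$
So the term $j=2$ equals
$$\frac{D^2}4\int_0^{\pi/2}\!\!\int_0^{\pi/2}\frac{\cos^2x\cos^2y}{\sin x\sin y}\Big(t-\frac{(t-1)_+^2}t\Big)dy\,dx=\frac{D^2}4(1-Q),$$
where
\begin{align*}
Q&=\int_0^{\pi/2}\!\!\int_{\pi/2-x}^{\pi/2}\frac{\cos x\cos y\cos^2(x+y)}{\sin^2x\sin^2y}\,dy\,dx\\
&=\int_0^{\pi/2}\Big(-\frac{2\cos x}{1+\cos x}+3\cos x-\frac{2\cos^2x}{\sin x}\operatorname{artanh}(\sin x)\Big)dx\\
&=(2-\pi)+3-2\Big(\frac{\pi^2}4-\frac\pi2\Big)=5-\frac{\pi^2}2 .
\end{align*}
Inserting these values in \eqref{defc} proves the corollary. \hfill$\Box$

\section{Appendix - An estimate for chains on the sphere}
The factor $|v|^{k-d}$ in \eqref{defA} is singular where the origin is in the convex hull of the $u_i$, that is, at critical points of the distance function. We show that this singularity is uniformly integrable.

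\begin{thm}\label{app}
\begin{enumerate}[{\rm (a)}]
\item For $H\in\K$, $0\le j,k\le d-1$ and $0<\eta\le1$,
$$\iint\1\{|v|\le\eta\}\,J^2|v|^{k-d}\prod_{i=1}^jH(u_{i-1},u_i)\,da\,d\sigma^{j+1}\le C\eta^{1/2},$$
where $C$ depends only on $d$.
\item A kernel $H\in\K$ is determined by the numbers $L_{n+2}(H)-L_n(H)$, $n\ge0$. If these numbers converge along a sequence $H_m\in\K$, then their limits belong to some $H\in\K$, and $A_k(H_m)\to A_k(H)$.
\end{enumerate}
\end{thm}
\begin{proof}
(a) Put $Q(u,u'):=|u-u'|^2H(u,u')$. Then $\int Q(u,u')\,\sigma(du')=2L_1(H)\le4$. By the monotonicity of $H$, for each $s>0$ the kernel $Q$ is bounded on $\{|u-u'|\ge s\}$ by a constant depending only on $s$ and $d$. Moreover,
\begin{equation}\label{hadamard}
J=|v\wedge(u_1-u_0)\wedge\dots\wedge(u_j-u_{j-1})|\le|v|\prod_{i=1}^j|u_i-u_{i-1}| .
\end{equation}
As $|v|\le1$, the integrand in (a) is at most $\eta^{1/2}|v|^{-p}\prod_iQ(u_{i-1},u_i)$ with $p:=d-3/2$. So it suffices to prove, by induction on $j$, that
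$$\sup_{a\in\Delta_j}\int|v|^{-p}\prod_{i=1}^jQ(u_{i-1},u_i)\,d\sigma^{j+1}\le C .$$

The case $j=0$ is trivial. On the set where all $|u_i-u_{i-1}|<1/(2d)$ we have $|v|\ge1/2$, and there is nothing to prove. On the set where $|u_i-u_{i-1}|\ge1/(2d)$ for a given $i$, bound the $i$th factor $Q$ by a constant and extend the integral to all configurations. The remaining product is invariant under a common rotation $O$ of $u_i,\dots,u_j$.

Write $v=v'+v''$, where $v'$ collects the indices below $i$. Since $p<d-1$, the average of $|v'+Ov''|^{-p}$ over $O$ is at most $C\max(|v'|,|v''|)^{-p}$. One of the two groups of indices has total weight at least $1/2$. Hence $\max(|v'|,|v''|)$ is at least half the norm of a fixed convex combination of the vectors in that group. Apply the induction hypothesis to this shorter chain, and integrate out the other one.

(b) Suppose that $H$ and $H'$ have the same differences. Since $L_0=0$, the number $L_n(H)-L_n(H')$ vanishes for even $n$ and equals a constant $c$ for odd $n$. Consider the image of $(1-u\cdot u')(H-H')(u,u')\,\sigma(du')$ under the map $u'\mapsto x=u\cdot u'$. This signed measure integrates each polynomial $(1-Z_n(x))/(1-x)$ to the same value as the point mass $c$ at $x=-1$. These polynomials span all polynomials, so the two measures are equal. The first has no atoms. Hence $c=0$ and $H=H'$.

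We claim that $\K$ is compact for the norm $\int|u-u'|^2|H(u,u')|\,\sigma(du')$. By Helly's theorem, any sequence in $\K$ has an almost everywhere convergent subsequence, and it is uniformly bounded away from the diagonal. Since $Z_n'(1)=n(n+d-2)/(d-1)$, there are $s_n>0$ such that $1-Z_n(u\cdot u')\ge cn^2|u-u'|^2$ whenever $|u-u'|\le s_n$, with $c>0$ independent of $n$. So $L_n\le2n$ gives
$$\int_{|u-u'|\le s_n}Q(u,u')\,\sigma(du')\le C/n$$
uniformly on $\K$. The subsequence therefore converges in norm. Each $L_n$ is continuous for this norm, so the limit lies in $\K$.

By \eqref{hadamard}, the part $|v|>\eta$ of each integral in \eqref{defA} is a bounded multilinear form in the kernels $Q$. The remaining part is uniformly small by (a). Thus $A_k$ is continuous on $\K$. Compactness and uniqueness now give the last assertion.
\end{proof}

\end{document}
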